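\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=\roman*)}

\theoremstyle{plain}
\newtheorem{itheo}{Theorem}
\newtheorem{icoro}[itheo]{Corollary}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newtheorem*{ques*}{Question}
\theoremstyle{remark}
\newtheorem*{plan*}{Organisation of the article}
\newtheorem*{conv*}{Conventions \& notations}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\BdR}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\Be}{\mathbf{B}_{\mathrm{e}}}
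\newcommand{\B}{\mathbf{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\hL}{\hat{L}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Iw}{\mathrm{Iw}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\inv}{inv}

\title{\textbf{An exact formula for the Bloch-Kato subgroup\\ over a perfectoid field}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the exponential Bloch-Kato subgroup of an arbitrary $p$-adic Galois representation, de Rham or not, over an arbitrary algebraic extension $L$ of $\Qp$ with perfectoid completion. It is cut out of the group proposed by Coates and Greenberg by one linear form on the cohomology of one representation $U_L$, and we classify the shapes that $U_L$ can take. It follows that the Coates-Greenberg formula holds over every perfectoid field for all de Rham representations outside two explicit families. The proof uses the Fargues-Fontaine curve of a perfectoid field found inside an ultraproduct of local fields.
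\end{abstract}

\noindent{\small\textbf{Mathematics Subject Classification (2020)} --- Primary: 11R23; Secondary: 11F80, 11S15, 11S25, 14G45.}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Fix a prime $p$ and a finite extension $K$ of $\Qp$, with absolute Galois group $\GG_K$. Consider a $p$-adic representation $V$ of $\GG_K$, a stable lattice $T\subset V$, and an algebraic extension $L$ of $K$ whose completion $\hL$ is perfectoid. The tangent space of $V$ is
\[
 t_V=\bigl((\BdR/\BdR^+)\otimes V\bigr)^{\GG_K}.
\]
The images of $K'\otimes_K t_V$ under the Bloch-Kato exponential~\cite{BK}, for $K'\subset L$ finite over $K$, make up the subgroup $\H^1_e(L,V/T)$ of $\H^1(L,V/T)$. It generalises the Kummer image of the points of an Abelian variety, and its orthogonal under local duality is a module of universal norms.

Let $V_0$ be the smallest subrepresentation of $V$ with $t_{V_0}=t_V$, and put $T_0=T\cap V_0$. When $V$ is de Rham, $V/V_0$ is the largest quotient of $V$ with Hodge-Tate weights $\leq0$. The group $\H^1_e(L,V/T)$ lies in the image of
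\[
 \lambda_L:\H^1(L,V_0/T_0)\to\H^1(L,V/T).
\]
Coates and Greenberg proved that the two groups agree for Abelian varieties, and raised the following problem~\cite[p.~131]{CG}.

\begin{ques*}[Coates \& Greenberg]
How should this description be extended to all $p$-adic representations?
\end{ques*}

Ponsinet~\cite{P1} proved that $\H^1_e(L,V/T)=\Img(\lambda_L)$ when $V$ is de Rham with weights $\leq1$. The equality is false in general, already for $\Qp(2)$ over the cyclotomic extension. We give a formula which needs no hypothesis on $V$.

Let $K'/K$ be finite, let $\eta:\GG_{K'}\to\Zp^\times$ be a character, and let $\beta:\GG_{K'}\to\Qp(\eta)$ be a cocycle with non-zero class. Then $\GG_{K'}$ acts on $\Qp$ by $z\mapsto\eta(g)z+\beta(g)$. We call the fixed field of the stabiliser of $0$ an \emph{affine tower with character $\eta$}. The trivial character gives the $\Zp$-extensions, and the cyclotomic character gives Kummer towers such as $K(\pi^{1/p^\infty})$. If $f$ is a vector in a Galois representation, we write $\langle f\rangle$ for the smallest subspace which contains $f$ and is stable under an open subgroup.

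\begin{itheo}\label{main}
Assume $\hL$ is perfectoid. There are a $p$-adic representation $U_L$ of $\GG_L$ and a linear form $y_L$ on $\H^1(L,U_L)$ such that, for every $p$-adic representation $V$ of $\GG_K$, the group $\H^1_e(L,V/T)$ is the image in $\H^1(L,V/T)$ of
\[
 \{a\in\H^1(L,V_0) : y_L(f(a))=0\text{ for all }f\in\HH_L(V)\},
\]
and
\[
 \H^1(L,V_0/T_0)/\H^1_e(L,V_0/T_0)\simeq(\Qp/\Zp)^{\dim\HH_L(V)}.
\]
Here $U_L$ and the subspace $\HH_L(V)\subset\Hom_{\GG_L}(V_0,U_L)$ are as follows.
\begin{enumerate}
\item Suppose $L$ has degree prime to $p$ over an affine tower with character $\eta$. Then $U_L=\Qp(\eta^{-1})(1)$. We have $\HH_L(V)=\Hom_{\GG_L}(V_0,U_L)$, unless $\eta$ is de Rham of weight $\leq0$. In that case $\HH_L(V)$ consists of the $f$ such that no non-zero linear form on $\langle f\rangle\subset\Hom_{\Qp}(V_0,U_L)$ is fixed by an open subgroup, and it vanishes if $\eta$ has infinite order.
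\item For every other $L$, either $U_L=0$, or $U_L$ extends to $\GG_{K'}$ for some finite $K'\subset L$ and
\[
 \HH_L(V)=\{f : f(t_V)\subset L\cdot d_L\}.
\]
Here $d_L$ is a fixed tangent vector of $U_L$ over $K'$, with a pole of order at least $2$, which is tangent to no proper subrepresentation.
\end{enumerate}
Call $L$ \emph{sporadic} if it falls under \textup{ii)} with $U_L\neq0$. A sporadic $L$ is not Galois over any finite extension of $K$, its normalised trace $L\to\Qp$ is bounded, and $\GG_L$ has open image in every $p$-adic Lie quotient of $\GG_K$.
\end{itheo}

The form $y_L$ is explicit in case i), where it is a normalised cup product with $\beta$. The formula is therefore entirely explicit for Galois extensions and for all subfields of $p$-adic Lie extensions. We do not determine which pairs $(U_L,d_L)$ arise from sporadic fields. Their shape is nevertheless restrictive enough to replace the hypothesis on the weights in~\cite{P1} by a much weaker one.

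\begin{icoro}\label{deRham}
Let $V$ be de Rham. Assume that, for every finite $K'/K$, the representation $V_0$ has no non-zero $\GG_{K'}$-quotient $U$ of either of the following kinds:
\begin{enumerate}
\item $U$ has exactly one positive Hodge-Tate weight, counted with multiplicity, and this weight is at least $2$;
\item $\GG_{K'}$ acts on $U(-1)$ through the group of a ramified $\Zp$-extension, and no eigenvalue of a generator is a root of unity.
\end{enumerate}
Then $\H^1_e(L,V/T)=\Img(\lambda_L)$ for every $L$ with $\hL$ perfectoid.
\end{icoro}

The assumption holds if the weights of $V$ are $\leq1$, because by Tate's theorem $1$ is not a weight of a representation of the second kind. It also holds, whatever the size of the weights, if $\dim_Kt_V\geq2$ and the Lie algebra of the image of $\GG_K$ is non-Abelian and acts irreducibly.

\begin{icoro}\label{Galois}
Let $L/K$ be Galois with $\hL$ perfectoid. Unless $L$ has degree prime to $p$ over a $\Zp$-extension of a finite extension of $K$, we have $\H^1_e(L,V/T)=\Img(\lambda_L)$ for every $p$-adic representation $V$.
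\end{icoro}

For ramified $\Zp$-extensions we obtain the exact rank of the correction term in the module of universal norms (Theorem~\ref{norms}).

Earlier results for higher weights concern de Rham representations and particular fields. Over the cyclotomic extension, Perrin-Riou~\cite{PR1,PR2} and Berger~\cite{B1} computed the universal norms up to a module of finite rank. An extension to twisted cyclotomic towers is reported in the introduction of~\cite{SS}. In~\cite{P2}, Ponsinet proved the Coates-Greenberg formula for weights $\leq n$ when $L$ is dense in $(\BdR^+/\Fil^n)^{\GG_L}$. This density fails for $n=2$ for $K(p^{1/p^\infty})$~\cite{IZ} and for all ramified $\Zp$-extensions~\cite{B2}.

Our proof studies the linear forms on $\H^1(L,V)$ which vanish on the image of the exponential. Each tangent vector turns such a form into a form on $(\BdR^+/\Fil^h)^{\GG_L}$ which vanishes on $L$. We show that the leading parts of all these forms become proportional over a larger perfectoid field $F$, the field of constants of a derivation on an ultraproduct of finite subextensions of $L$. Vector bundles on the Fargues-Fontaine curve of $F$ then force any two of our forms to come from a common quotient. If a non-zero form exists, the image of $\GG_L$ in any $p$-adic Lie quotient of $\GG_K$ has codimension at most $1$. In codimension $1$ we construct $y_L$ from the action of the Galois group on a $p$-adic curve and show that it accounts for every form. Codimension $0$ leads to the sporadic case.

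Several ideas come from elsewhere. The use of modifications of vector bundles and of their slopes in Proposition~\ref{hull} is Ponsinet's~\cite{P1,P2}, building on Fontaine~\cite{F}. Expanding algebraic numbers in $\BdR^+$ by means of their minimal polynomials goes back to Colmez~\cite{C} and to Iovita and Zaharescu~\cite{IZ}. Berger's cyclotomic proof~\cite{B1} also ends by passing to the constants of a derivation. Normalised traces are Tate's~\cite{T}, and ultrapowers of perfectoid fields were used for other purposes by Jahnke and Kartas~\cite{JK}.

\begin{plan*}
Section~\ref{s1} translates the problem into one about linear forms. Section~\ref{s2} constructs $F$ and proves the rigidity of these forms. Section~\ref{s3} treats the towers of codimension $1$. The statements above are proved in Section~\ref{s4}.
\end{plan*}

\begin{conv*}
We normalise $v(p)=1$ and $|p|=1/p$. The weight of $\Qp(1)$ is $1$, and $t\in\BdR^+$ is the usual uniformiser. Tensor products and linear forms are over $\Qp$ unless stated otherwise, and cohomology is continuous. We put $t_V(K')=K'\otimes_Kt_V$. Nothing changes when $K$ is replaced by a finite extension inside $L$, and we do this freely.

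For $K'/\Qp$ finite, $\delta(K')$ is the valuation of its different, so that $\delta(K')\leq1+v([K':\Qp])$. The field $\hL$ is perfectoid exactly when $\delta$ is unbounded on the finite subextensions of $L$ (\cite[\S2]{CG}, \cite[Remark~3.3]{Sch}), and we assume this throughout. The \emph{normalised trace} $R:L\to\Qp$ equals $[K':\Qp]^{-1}\Tr_{K'/\Qp}$ on $K'$. It is bounded on $\OO_L$ exactly when $\delta(K')=v([K':\Qp])+O(1)$ for $K'\subset L$.

By \emph{Tate's theorem} we mean the following~\cite[\S3.3]{T}: if $\psi:\GG_K\to K^\times$ is infinitely ramified with image of dimension $1$, then $\H^0(K,\Cp(\psi))=\H^1(K,\Cp(\psi))=0$.
\end{conv*}

\section{The exponential over a perfectoid field}\label{s1}

We first describe the image of the exponential on classes with a simple pole. We then restate the problem in dual terms.

\subsection{Hulls}

If $B$ is a $\Qp$-vector space, the \emph{hull} of a subset of $B\otimes V$ is the smallest subspace $V'\subset V$ such that $B\otimes V'$ contains the subset. For instance, $V_0$ is the hull of $t_V$.

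Let $F\supset\hL$ be a perfectoid field, with completed algebraic closure $C\supset\Cp$. Put $E(C)=\bigl(\varprojlim_{x\mapsto x^p}(1+\mathfrak m_C)\bigr)(-1)$. The logarithm of the first component gives an exact sequence of Banach spaces
\begin{equation}\label{fund}
 0\to\Qp\to E(C)\to C(-1)\to0 .
\end{equation}
It is the sequence of global sections of $0\to\OO\to\OO(\infty)\to\OO(\infty)/\OO\to0$ on the Fargues-Fontaine curve $X_C$~\cite{FF}. For $C=\Cp$ it is the part with simple poles of the fundamental sequence $0\to\Qp\to\Be\to\BdR/\BdR^+\to0$. We write $\exp$ for the connecting maps of both sequences.

For a $p$-adic representation $V$ of $\GG_F$, put $S_F(V)=(C(-1)\otimes V)^{\GG_F}$. We abbreviate $S_{\hL}$ to $S_L$. We use three standard consequences of tilting and almost purity (see \cite{Sch}, \cite[\S7.1]{FF}):
\begin{itemize}
\item $C\otimes_FS_F(V)=C(-1)\otimes V$;
\item $\H^1(L,\cdot)$ vanishes on $\BdR^+$-representations of finite length;
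\item $\GG_F$ has $p$-cohomological dimension $\leq1$, so $\H^1(F,\cdot)$ is right exact on $p$-adic representations and on finitely generated $\Zp$-representations.
\end{itemize}
We also need the following result~\cite[Th\'eor\`eme~9.4.1, Remarque~9.4.2]{FF}.

\begin{theo}[Fargues \& Fontaine]\label{FF}
If $\EE$ is a $\GG_F$-equivariant vector bundle on $X_C$ whose Harder-Narasimhan slopes are all positive, then $\H^1(F,\Gamma(X_C,\EE))=0$.
\end{theo}

\begin{prop}\label{hull}
Let $S\subset S_F(V)$ be an $F$-subspace with hull $V'$. Then $V'$ is stable under $\GG_F$, and $\exp:S\to\H^1(F,V')$ is surjective.
\end{prop}
\begin{proof}
Stability is clear, so we may assume $V'=V$. Let $\EE\subset\OO(\infty)\otimes V$ be the inverse image of $C\otimes_FS\subset C(-1)\otimes V$. It is an extension of a torsion sheaf by $\OO\otimes V$. Hence $\H^1(X_C,\EE)=0$, and its slopes are $\geq0$.

If $0$ were a slope, the classification of bundles would give a non-zero map $\EE\to\OO$. Its restriction to $\OO\otimes V$ is a non-zero linear form on $V$. This form annihilates $S$, since it has no pole on $\EE$, and this contradicts $V'=V$. Theorem~\ref{FF} thus applies, and we conclude from the cohomology of $0\to V\to\Gamma(X_C,\EE)\to C\otimes_FS\to0$.
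\end{proof}

A linear form $x$ on $\H^1(F,V)$ \emph{kills} a subrepresentation $V'$ if it vanishes on the image of $\H^1(F,V')$. By right exactness there is a largest such $V'$. We put $V_x=V/V'$, and regard $x$ also as a form on $\H^1(F,V_x)$.

\begin{coro}\label{common}
Let $\tau:F\to\Qp$ be a linear form. For $i=1,2$, let $S_i\subset S_F(V_i)$ be a subspace with hull $V_i$, and let $x_i$ be a non-zero form on $\H^1(F,V_i)$. Assume $x_i\circ\exp=\tau\circ c_i$ on $S_i$, with $c_i:S_i\to F$ linear over $F$. Then there is a $\GG_F$-isomorphism $(V_1)_{x_1}\simeq(V_2)_{x_2}$ which matches $x_1$ and $x_2$.
\end{coro}
\begin{proof}
Let $U=(V_1\oplus V_2)_{x_1+x_2}$. By Proposition~\ref{hull}, $x_1+x_2$ kills the hull of $\Ker(c_1+c_2)$. So the image $S$ of $S_1\oplus S_2$ in $S_F(U)$ has dimension at most $1$, and its hull is $U$. The map $V_i\to U$ is non-zero because $x_i\neq0$. It therefore maps $S_i$ onto $S$, and is surjective. Its kernel is the largest subrepresentation killed by $x_i$.
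\end{proof}

\subsection{Bounded forms}

A form on $\H^1(L,V)$ is \emph{bounded} if it is bounded on $\H^1(L,T)$. If $V$ is a representation of $\GG_K$ and $D\subset t_V$ is a $K$-subspace with hull $V$, let $\NN(V,D)$ be the space of bounded forms which vanish on $\exp(L\otimes_KD)$.

\begin{lemm}\label{dual}
Assume $\NN(V_0,t_V)$ has finite dimension $r$, and let $Z\subset\H^1(L,V_0)$ be the common kernel of its elements. Then $\H^1_e(L,V/T)$ is the image of $Z$, and $\H^1(L,V_0/T_0)/\H^1_e(L,V_0/T_0)\simeq(\Qp/\Zp)^r$.
\end{lemm}
\begin{proof}
Since $t_{V_0}=t_V$, the map $\lambda_L$ sends $\H^1_e(L,V_0/T_0)$ onto $\H^1_e(L,V/T)$. We may thus assume $V=V_0$. Right exactness gives $\H^1(L,V/T)=\H^1(L,T)\otimes_{\Zp}\Qp/\Zp$. The Pontryagin dual of this group is the module of forms on $\H^1(L,V)$ which are integral on $\H^1(L,T)$. A form which is integral on a $\Qp$-subspace vanishes on it. Hence $\H^1_e(L,V/T)$ and the image of $Z$ have the same annihilator, the lattice of integral forms in $\NN(V,t_V)$.
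\end{proof}

Let $A=W(\OO_{\hL^\flat})\subset\BdR^+$, and let $\xi$ generate the kernel of $\theta:A\to\OO_{\hL}$. Put $\B_h(L)=(A/\xi^h)[1/p]$. This Banach algebra contains $L$ by Hensel's lemma.

\begin{defi}
The \emph{symbol} of a continuous form $\mu$ on $\B_h(L)$ is the form $\sigma$ on $\hL$ given by $\sigma(\theta(b))=\mu(\xi^{h-1}b)$.
\end{defi}

Let $e\neq0$ be a $\GG_L$-invariant element of $(\BdR/\BdR^+)\otimes V$. Its \emph{order} is the least $h$ with $t^he=0$, and its \emph{leading term} is $s(e)=\xi^{h-1}e\in S_L(V)$. If $x$ is bounded, the form $b\mapsto x(\exp(be))$ on $\B_h(L)$ is continuous by the open mapping theorem. Its symbol is $a\mapsto x(\exp(a\,s(e)))$.

For $d\in t_V$ the line $\Cp s(d)$ is $\GG_K$-stable, and so is its hull. The leading terms of the elements of $D\subset t_V$ span an $\hL$-space of dimension $\dim_KD$. This follows from the injectivity of the Hodge-Tate map $\bigoplus_h\Cp(h)\otimes_K(\Cp(-h)\otimes V)^{\GG_K}\to\Cp\otimes V$.

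\section{Ultraproducts of local fields}\label{s2}

In this section we build a pair $(F,\tau)$ to which Corollary~\ref{common} applies.

Fix a non-principal ultrafilter $\UU$ on the positive integers. The \emph{ultraproduct} of a sequence of Banach spaces is the Banach space of bounded sequences, modulo those whose norm tends to $0$ along $\UU$. We write $B^\UU$ for the ultrapower of $B$. The functor $B\mapsto B^\UU$ is exact, and is the identity in finite dimension. A continuous form $\sigma$ on $B$ extends to $B^\UU$ by $\sigma^\UU((b_n))=\lim_\UU\sigma(b_n)$. An ultraproduct of valued fields is a complete valued field, and $\Cp^\UU$ is algebraically closed.

\subsection{A derivation and its constants}

Let $(K_n)$ be an \emph{exhausting sequence}: each $K_n\subset L$ is finite over $K$, and every element of $L$ lies in $K_n$ for large $n$. Let $\KK$ be its ultraproduct, so that $\hL\subset\KK\subset\hL^\UU$. Put $m_n=\lfloor\delta(K_n)\rfloor$. It tends to infinity, and we may assume $m_n\geq1$.

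Let $W_n$ be the ring of Witt vectors of the residue field of $K_n$. Choose a uniformiser $\pi_n$, with Eisenstein polynomial $P_n\in W_n[X]$ of degree $e_n$. The derivative $P_n'$ has degree less than $e_n$, and $v(P_n'(\pi_n))=\delta(K_n)$. Therefore
\[
 \alpha_n=p^{-m_n}P_n'\in W_n[X],\qquad 0\leq v(\alpha_n(\pi_n))<1 .
\]
For $a=(f_n(\pi_n))\in\KK$ with $f_n\in W_n[X]$, put
\[
 \partial a=\bigl(f_n'(\pi_n)/\alpha_n(\pi_n)\bigr),\qquad
 \tau(a)=\lim_\UU p^{-m_n}\Tr_{K_n/\Qp}f_n(\pi_n).
\]
Changing $f_n$ by a multiple of $P_n$ changes $f_n'(\pi_n)$ by a multiple of $p^{m_n}$. So these formulas define, by $\Qp$-linearity, a continuous derivation $\partial$ of $\KK$ and a continuous form $\tau$ on $\KK$.

We have $\tau\neq0$, since $\Tr(\OO_{K_n})=p^{m_n}\Zp$. We also have $\tau\circ\partial=0$. Indeed, if $\deg f_n<e_n$, then $f_n'(\pi_n)/P_n'(\pi_n)$ has trace zero by Euler's formula.

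Choose a lift $\varpi_n\in A$ of $\pi_n$. The element $\xi_n=P_n(\varpi_n)$ of $\Ker\theta$ reduces modulo $p$ to an element of valuation $1$, so it generates $\Ker\theta$. Put $w_n=\theta(\xi_n/\xi)\in\OO_{\hL}^\times$ and $w=(w_n)\in\hL^\UU$.

\begin{prop}\label{constants}
The field $F=\Ker\partial$ is perfectoid. It contains $\hL$ and $w$.
\end{prop}
\begin{proof}
The field $F$ is closed in $\KK$. Fix $k$. For large $n$, write $\pi_k=G_n(\pi_n)$ and $P_k(G_n)=P_nQ_n$ with $G_n,Q_n\in W_n[X]$. Differentiating gives
\begin{equation}\label{chain}
 P_k'(G_n)G_n'=P_n'Q_n+P_nQ_n' .
\end{equation}
Evaluating at $\pi_n$, we find $v(G_n'(\pi_n))\geq\delta(K_n)-\delta(K_k)$. So $\partial\pi_k=0$ and $K_k\subset F$. Hence $\hL\subset F$.

Reducing \eqref{chain} modulo $p^{m_k}$ gives $Q_n'\equiv0$, because $P_n$ is monic. Moreover $G_n(\varpi_n)-\varpi_k\in\xi A$, so $\xi_nQ_n(\varpi_n)\equiv\xi_k$ modulo $(p^{m_k}\xi,\xi^2)$. This means that $w_nQ_n(\pi_n)\equiv w_k$ modulo $p^{m_k}$. Thus $u_k=w_k\cdot(Q_n(\pi_n)^{-1})_n\in\KK$ satisfies $|w-u_k|\leq p^{-m_k}$ and $|\partial u_k|\leq p^{1-m_k}$. Letting $k$ grow shows that $w\in F$.

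The valuation of $F$ is not discrete. It remains to see that every $a\in\OO_F$ is a $p$-th power modulo $p$. Replacing a unit $a$ by its inverse if necessary, we may assume $a=(\sum_{i<e_n}a_{i,n}\pi_n^i)_n$ with $a_{i,n}\in W_n$. The condition $\partial a=0$ says that $N_n=\min_iv(ia_{i,n})$ tends to infinity along $\UU$. If $a_{i,n}$ is a unit, then $p^{N_n}$ divides $i$. Put $b_n=\sum\varphi^{-1}(a_{i,n})\pi_n^{i/p}$, where the sum is over these $i$ and $\varphi$ is the Frobenius of $W_n$. Then $b=(b_n)$ lies in $\OO_F$, and $b^p\equiv a$ modulo $p$.
\end{proof}

\subsection{Symbols}

Let $\sigma$ be a continuous form on $\hL$. Its restriction to $K_n$ is $p^{-m_n}\Tr(c_n\,\cdot)$ for a unique $c_n\in K_n$, and $|c_n|\leq p\sup_{\OO_L}|\sigma|$. Thus $\sigma^\UU=\tau(c\,\cdot)$ on $\KK$, where $c=(c_n)$.

\begin{defi}
The form $\sigma$ is \emph{horizontal}, for the sequence $(K_n)$, if $c\in F$.
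\end{defi}

Horizontal forms make up an $\hL$-vector space which is closed under uniform limits.

\begin{prop}\label{symbol}
Let $h\geq1$.
\begin{enumerate}
\item The elements of $\OO_{K_n}$ have norm $O(p^{(h-1)m_n})$ in $\B_h(L)$.
\item Let $\mu$ be a continuous form on $\B_h(L)$ with $\sup_{\OO_{K_n}}|\mu|=o(p^{(h-1)m_n})$, for instance one which vanishes on $L$. Then its symbol is horizontal.
\end{enumerate}
\end{prop}
\begin{proof}
Let $f_n\in\alpha_n^{2h}W_n[X]$. Put $f_{n,0}=f_n$ and $f_{n,k+1}=f_{n,k}'/\alpha_n$. For $k\leq h$ we have $f_{n,k}\in\alpha_n^{2(h-k)}W_n[X]$. The derivative of the polynomial $\sum_{k<h}(-p^{-m_n}P_n)^kf_{n,k}/k!$ telescopes to a multiple of $P_n^{h-1}$. Since $\varpi_n-\pi_n\in t\BdR^+$, this polynomial takes the same value modulo $t^h$ at $\pi_n$ and at $\varpi_n$. Hence, in $\B_h(L)$,
\begin{equation}\label{Taylor}
 f_n(\pi_n)=\sum_{k<h}\frac{(-\xi_n)^k}{k!\,p^{km_n}}\,f_{n,k}(\varpi_n).
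\end{equation}
Every element of $p^{2h}\OO_{K_n}$ is of the form $f_n(\pi_n)$, which proves i).

Let $\sigma$ be the symbol of $\mu$. Apply $p^{(h-1)m_n}\mu$ to \eqref{Taylor}. The left side and the terms with $k<h-1$ tend to $0$. We obtain $\sigma^\UU(w^{h-1}\partial^{h-1}a)=0$ for $a=(f_n(\pi_n))$, hence for all $a\in\KK$. As $w\in F^\times$, this gives $\sigma^\UU\circ\partial^{h-1}=0$. Write $\sigma^\UU=\tau(c\,\cdot)$. Since $\tau\circ\partial=0$, integration by parts gives $\tau(a\,\partial^{h-1}c)=0$ for all $a$. Therefore $\partial^{h-1}c=0$.

Suppose $\partial c\neq0$, and let $k\geq1$ be the largest integer with $\partial^kc\neq0$. Then $z=\partial^{k-1}c/\partial^kc$ satisfies $\partial z=1$. Every $a\in\hL$ equals $\partial^{h-1}(az^{h-1}/(h-1)!)$. So $\sigma=0$ and $c=0$, a contradiction.
\end{proof}

\subsection{Rigidity}

Let $C$ be the closure in $\Cp^\UU$ of the algebraic closure of $F$. The group $\GG_L$ acts termwise on $\Cp^\UU$ and fixes $F$, so the restriction $\GG_F\to\GG_L$ is surjective. A representation $V$ of $\GG_L$ thus has the same subrepresentations over $F$, and $S_F(V)=F\otimes_{\hL}S_L(V)\subset S_L(V)^\UU$.

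We shall also consider a second exhausting sequence $K_n'\supset K_n$. The objects attached to it carry a prime. The chain rule gives $F\subset F'$, and the traces of $K_n'/K_n$ give a map $\Tr:\KK'\to\KK$.

\begin{lemm}\label{extend}
Let $V$ be a representation of $\GG_L$ and $x$ a bounded form on $\H^1(L,V)$. Let $\ell$ be the form $x\circ\exp$ on $S_L(V)$.
\begin{enumerate}
\item If $s\in S_F(V)$ and $\exp(s)=0$ in $\H^1(F,V)$, then $\ell^\UU(s)=0$.
\item Assume $V$ is a representation of $\GG_K$. If $s\in S_L(V)$, $a\in F'$ and $\exp(as)=0$ in $\H^1(F',V)$, then $\ell^\UU(\Tr(a)s)=0$.
\end{enumerate}
\end{lemm}
\begin{proof}
In a bounded subset of $E(\Cp)$, each component stays in a disc of radius less than $1$ around $1$. Taking components thus defines a map $E(\Cp)^\UU\to E(\Cp^\UU)$. It is an isomorphism, by \eqref{fund} and the five lemma. Choose a Galois-invariant norm on $E(\Cp)\otimes V$.

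We prove ii). The group $\Pi=\prod_n\GG_{K_n'}$ acts termwise on $\Cp^\UU$ and fixes $F'$, whence a map $\Pi\to\GG_{F'}$. Its composite with $\GG_{F'}\to\GG_L$ is $(g_n)\mapsto\lim_\UU g_n$, which also describes the action of $\Pi$ on $V^\UU=V$. By assumption $as$ has a $\GG_{F'}$-invariant lift. This lift is therefore a $\Pi$-invariant element $(b_n)$ of $(E(\Cp)\otimes V)^\UU$. In other words, $\sup_{g\in\GG_{K_n'}}\|gb_n-b_n\|$ tends to $0$ along $\UU$.

Let $b_n^+=\sum_\gamma\gamma b_n$, where $\gamma$ runs through representatives of $\GG_{K_n}/\GG_{K_n'}$. By the ultrametric inequality, $\sup_{g\in\GG_{K_n}}\|gb_n^+-b_n^+\|$ tends to $0$ along $\UU$. By compactness, $\sup_{g\in\GG_{K_n}}\|gs-s\|$ tends to $0$. Hence, writing $a=(a_n)$, the image of $b_n^+$ in $\Cp(-1)\otimes V$ differs from $\Tr(a_n)s$ by a null sequence. After a correction by a null sequence, $b_n^+$ lifts $\Tr(a_n)s$ exactly. The $V$-valued cocycles $g\mapsto gb_n^+-b_n^+$ on $\GG_L$ then represent $\exp(\Tr(a_n)s)$, and they tend uniformly to $0$ along $\UU$. As $x$ is bounded, ii) follows.

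The proof of i) is the same, with $\Pi=\prod_n\GG_L$ and $b_n^+=b_n$.
\end{proof}

By i) and Proposition~\ref{hull}, there is a unique form $x_F$ on $\H^1(F,V)$ with $x_F\circ\exp=\ell^\UU$. It restricts to $x$ on $\H^1(L,V)$. It kills the same subrepresentations $V'$ as $x$, since both conditions say that $\ell$ vanishes on $S_L(V')$.

We say that $x$ is \emph{horizontal on} a subspace $S\subset S_L(V)$ if $a\mapsto\ell(as)$ is horizontal for every $s\in S$. It suffices to check this on a spanning set. On $F\otimes_{\hL}S$ we then have $x_F\circ\exp=\tau\circ c$, with $c$ linear over $F$.

\begin{prop}\label{rigid}
We consider bounded forms for representations of $\GG_L$.
\begin{enumerate}
\item If $x$ is horizontal on $S$ and kills no non-zero subrepresentation, then $\dim S\leq1$.
\item For $i=1,2$, let $x_i\neq0$ be horizontal on a subspace of $S_L(V_i)$ with hull $V_i$. Then there is a $\GG_L$-isomorphism $(V_1)_{x_1}\simeq(V_2)_{x_2}$ which matches $x_1$ and $x_2$.
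\end{enumerate}
\end{prop}
\begin{proof}
In i), $x_F$ kills the hull of $\Ker c$ by Proposition~\ref{hull}, so $c$ is injective. For ii), apply Corollary~\ref{common} to the forms $(x_i)_F$ and restrict to $L$.
\end{proof}

\subsection{The image of \texorpdfstring{$\GG_L$}{GL} in a Lie group}

\begin{lemm}\label{four}
If a finite extension $K''/K'$ of $p$-adic fields has no intermediate field, then $\delta(K'')-\delta(K')\leq4$.
\end{lemm}
\begin{proof}
The tame case is clear. So assume the extension is totally ramified, of degree $q$ divisible by $p$. Let $\pi$ be a uniformiser, with minimal polynomial $Q=\sum a_jX^j$ over $K'$. For every $\rho$, the $g\in\GG_{K'}$ with $v(g\pi-\pi)\geq\rho$ form a subgroup containing $\GG_{K''}$. Hence all the non-zero differences $g\pi-\pi$ have the same valuation $\rho$, and $\delta(K'')-\delta(K')=(q-1)\rho$.

Let $i=p^{v(q)-1}\leq q/2$. The coefficient $\sum_j\binom jia_j\pi^{j-i}$ of $X^i$ in $Q(\pi+X)$ has valuation at least $(q-i)\rho$. Its non-zero terms have distinct valuations, and the term $j=q$ has valuation at most $2$. So $q\rho\leq4$.
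\end{proof}

\begin{prop}\label{trace}
Assume $\NN(V,D)\neq0$ for some $(V,D)$. Then $R$ is bounded on $\OO_L$. Moreover, for every finite $K'\subset L$, the image of $\GG_L$ in any $p$-adic Lie quotient of $\GG_{K'}$ has codimension at most $1$.
\end{prop}
\begin{proof}
Let $0\neq x\in\NN(V,D)$. After passing to a quotient, $x$ kills no non-zero $\GG_K$-subrepresentation. Choose $0\neq d\in D$, and let $Y$ be the hull of $s=s(d)$. By Proposition~\ref{hull}, $\exp(\hL s)=\H^1(L,Y)$, and so the form $\sigma(a)=x(\exp(as))$ is non-zero. By Proposition~\ref{symbol}, it is horizontal for every exhausting sequence. For $K'\subset L$ finite, define $b(K')\in K'$ by $\sigma=R(b(K')\,\cdot)$ on $K'$.

Let $K_n\subset K_n'$ be exhausting sequences with $\delta(K_n')-\delta(K_n)\leq4$. We claim that $b(K_n')/b(K_n)$ tends to $1$ along $\UU$. Put $k=\lim_\UU(m_n'-m_n)$ and $q=\lim_\UU[K_n':K_n]\in\Zp$. Let $c\in F^\times$ and $c'\in F'^\times$ be the coefficients of $\sigma$ for the two sequences. We have $\tau\circ\Tr=p^k\tau'$. By Lemma~\ref{extend}, the formula
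\[
 x'(\exp(as))=\sigma^\UU(\Tr a)-q\,\sigma^\UU(a)=\tau'\bigl((p^kc-qc')a\bigr)\qquad(a\in F')
\]
defines a form $x'$ on $\H^1(F',Y)$. It vanishes on $\H^1(L,Y)$, because $\Tr a=qa$ for $a\in\hL$.

If $x'$ were non-zero, Corollary~\ref{common} would match it with $x_{F'}$ through an isomorphism between two quotients of $Y$. This isomorphism is $\GG_L$-equivariant, so $x$ would vanish on $\H^1(L,Y)$, which is false. Hence $x'=0$. As $\sigma\neq0$, the form $\tau'$ is non-zero on $F'$, and so $p^kc=qc'$. Since $c_n=p^{m_n}b(K_n)/[K_n:\Qp]$, and likewise for $c'_n$, this is the claim.

It follows that there is a finite $K_*\subset L$ such that $|b(K'')-b(K')|<|b(K')|$ whenever $K_*\subset K'\subset K''\subset L$ and $\delta(K'')-\delta(K')\leq4$. Otherwise the exceptions would provide two sequences contradicting the claim. By Lemma~\ref{four}, $|b(K')|$ is a non-zero constant for $K'\supset K_*$. So $R(a)=\sigma(a/b(K'))$ is bounded on $\OO_{K'}$, uniformly in $K'$.

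Finally, let $G$ be a $p$-adic Lie quotient of $\GG_{K'}$, and let the image $H$ of $\GG_L$ have codimension $e$. Let $G(n)$ be the group of $p^n$-th powers in an open normal uniform subgroup. By Sen's comparison of the Lie and ramification filtrations~\cite{Sen}, the fixed field of $G(n)$ has $\delta\leq n+O(1)$. Its subfield fixed by $HG(n)$ lies in $L$, and its degree has valuation $en+O(1)$. As $R$ is bounded, $e\leq1$.
\end{proof}

\section{One-dimensional towers}\label{s3}

We call $L$ a \emph{one-dimensional tower} if, for some finite $K'\subset L$, the group $\GG_L$ is the inverse image of a closed subgroup $H$ of codimension $1$ in a $p$-adic Lie quotient $G$ of $\GG_{K'}$. Affine towers are examples. In this section $L$ is a one-dimensional tower, and we compute $\NN(V_0,t_V)$.

\subsection{The canonical form}

Choose an analytic coordinate $z$ on $G/H$ which vanishes at the base point. For an affine tower we take the affine coordinate. The compact group $H$ preserves all small discs around $0$. So, after rescaling $z$ and enlarging $K$, we may assume that $\GG_K$ acts transitively on $\Zp$ by series $g(z)\in\Zp\langle z\rangle$, and that $\GG_L$ is the stabiliser of $0$.

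Let $K_n$ be the fixed field of the stabiliser of $p^n\Zp$. Then $[K_n:K]=p^n$, and we use this exhausting sequence throughout the section. For $g\in\GG_{K_n}$, put
\[
 \eta(g)=g'(0),\qquad\beta_n(g)=p^{-n}g(0).
\]
Modulo $p^n$, the map $\eta$ is a character of $\GG_{K_n}$ and $\beta_n$ is a cocycle for it. On $\GG_L$, the map $\eta$ is a character with values in $\Zp^\times$. Let $T_U=\Zp(\eta^{-1})(1)$ and $U=T_U[1/p]$. Thus $U(-1)$ is the cotangent line at $0$. For $n\geq N$ and $a\in\H^1(K_n,T_U/p^N)$, put
\[
 y(a)=\inv_{K_n}(a\cup p\beta_n)\in\Z/p^N .
\]

\begin{lemm}\label{y}
These maps define a non-zero bounded form $y$ on $\H^1(L,U)$. For $n\geq N$ and $a\in\H^1(K_{n+1},T_U/p^N)$, we have $y(\cor a)=p\,y(a)$.
\end{lemm}
\begin{proof}
We have $\res\beta_n=p\beta_{n+1}$ and $\inv_{K_{n+1}}\circ\res=p\inv_{K_n}$. This gives $y(\res a)=y(a)$, so $y$ is defined on $\H^1(L,T_U/p^N)$, compatibly in $N$. The projection formula gives the second assertion.

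Open subgroups have open orbits. So for large $n$ there is a $g$ with $g(0)=p^n$ and $\eta(g)\equiv1$ modulo $p^2$. Modulo $p^2$, every coboundary vanishes at $g$ and $p\beta_n$ does not. Hence $y\neq0$ by local duality.
\end{proof}

Let $V$ be a representation of $\GG_K$, and let $f\in\Hom_{\GG_L}(V,U)$. For $v\in V(-1)$, let $\omega_v$ be the differential form on $\Zp$ whose value at $g(0)$ is the transport by $g$ of $f(g^{-1}v)$. These forms are locally analytic, hence analytic on $p^n\Zp$ for large $n$. Their restrictions to that disc form a quotient $M_f$ of $V(-1)$ as a representation of $\GG_{K_n}$. The formula
\[
 \kappa(g)(v)=\int_0^{g(0)}\omega_v
\]
defines a cocycle $\kappa:\GG_{K_n}\to M_f^*\subset V^*(1)$. Up to sign, its class is that of the extension
\begin{equation}\label{primitive}
 0\to\Qp\to\widetilde M_f\xrightarrow{\ d\ }M_f\to0,
\end{equation}
where $\widetilde M_f$ is the space of analytic primitives of the elements of $M_f$.

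\begin{lemm}\label{kappa}
Let $T\subset V$ be a $\GG_K$-stable lattice with $f(T)\subset T_U$. There is an $n_0$ such that, for all $n\geq n_0$, all $N\in\Z$ and all $a\in\H^1(K_n,V/p^NT)$,
\[
 y(f(a))=\inv_{K_n}(a\cup p^{1-n}\kappa)\quad\text{in }\Qp/p^N\Zp .
\]
In particular, $y(f(\cor a))=p\,y(f(a))$ for $a\in\H^1(K_{n+1},V/p^NT)$.
\end{lemm}
Here $y\circ f$ is evaluated on the restriction of the class to $L$.
\begin{proof}
On $\GG_{K_n}$ we have $p^{-n}\kappa=\beta_nf+O(p^n)$. So $p^{-n}\kappa$ takes values in $T^*(1)$ for large $n$. As in Lemma~\ref{y}, the right side is unchanged when $a$ is restricted to a larger $K_n$. The class $a$ comes from $p^{-N'}T/p^NT$ for some $N'$. Once $n$ is large compared with $N+N'$, we may replace $p^{-n}\kappa$ by $\beta_nf$, and we recover the definition of $y$. The last assertion is again the projection formula.
\end{proof}

\subsection{Universality of the canonical form}

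In this subsection we assume that $R$ is bounded on $\OO_L$. Then $m_n=n+O(1)$, and so the normalised traces $R_n:L\to K_n$ are bounded uniformly in $n$. For $k\geq1$, say that a linear form $\phi$ on $L$ is \emph{$k$-small} if
\[
 \sup_{a\in\OO_{K_{n+1}}}|\phi(\Tr_{K_{n+1}/K_n}a)-p\,\phi(a)|=o(p^{(k-1)n}).
\]

\begin{lemm}\label{small}
If a continuous form $\mu$ on $\B_k(L)$ is $k$-small on $L$, then its symbol is horizontal.
\end{lemm}
\begin{proof}
For $a\in\OO_{K_n}$ and $j\leq n$, write $a=R_ja+\sum_{j\leq i<n}(R_{i+1}a-R_ia)$. The value of $\mu$ on the term of index $i$ is $o(p^{(k-1)i})$, uniformly in $a$ and $n$. If $k\geq2$, taking $j=0$ gives the hypothesis of Proposition~\ref{symbol}.

If $k=1$, then $\mu$ is the uniform limit of the forms $\mu\circ R_j=R(b_j\,\cdot)$, with $b_j\in K_j$. These are horizontal, because $R^\UU$ is a $\Qp$-multiple of $\tau$ on $\KK$.
\end{proof}

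\begin{lemm}\label{ysmall}
\leavevmode
\begin{enumerate}
\item Let $V$ be a representation of $\GG_K$ and $f\in\Hom_{\GG_L}(V,U)$. Let $u\in(\BdR/\BdR^+)\otimes V$ be fixed by $\GG_L$, with $t^k(gu-u)=0$ for all $g\in\GG_K$. Then $\phi(a)=y(f(\exp(au)))$ is $k$-small.
\item The form $y$ is horizontal on $S_L(U)$.
\end{enumerate}
\end{lemm}
\begin{proof}
Choose $h\geq k$ with $t^hu=0$. Choose a $\GG_K$-stable open bounded lattice $E^\circ\subset\Fil^{-h}\Be$ with $E^\circ\cap\Qp=\Zp$. With $T$ as in Lemma~\ref{kappa}, we get an exact sequence
\[
 0\to T\to E^\circ\otimes_{\Zp}T\to\Lambda\to0,
\]
where $\Lambda$ is a lattice in $(t^{-h}\BdR^+/\BdR^+)\otimes V$.

The elements $gu-u$ are killed by $t^k$, and they tend to $0$ uniformly for $g\in\GG_{K_n}$ as $n$ grows. By Proposition~\ref{symbol}~i), there are integers $N_n$ with $N_n+(k-1)n\to+\infty$ and
\[
 a(gu-u)\in p^{N_n}\Lambda
\]
for all $g\in\GG_{K_n}$ and all conjugates $a$ of elements of $\OO_{K_{n+1}}$. Let $a\in\OO_{K_{n+1}}$. Modulo $p^{N_n}\Lambda$, the element $au$ is fixed by $\GG_{K_{n+1}}$, and its corestriction to $K_n$ is $\Tr(a)u$. Its image under the connecting map is a class in $\H^1(K_{n+1},V/p^{N_n}T)$. Connecting maps commute with restriction and corestriction. So Lemma~\ref{kappa} gives $\phi(\Tr a)\equiv p\,\phi(a)$ modulo $p^{N_n}$, which proves i).

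For ii), take $h=k=1$ and $T=T_U$, and scale $u\in S_L(U)$ so that $\OO_{\Cp}u\subset\Lambda$. Fix $N$. For large $n$, the reduction modulo $p^N$ of the above sequence of lattices is a sequence of $\GG_{K_n}$-modules, and $\OO_{\Cp}(gu-u)$ vanishes in it for $g\in\GG_{K_n}$. The same argument, with Lemma~\ref{y} in place of Lemma~\ref{kappa}, shows that $a\mapsto y(\exp(au))$ is $1$-small. Now apply Lemma~\ref{small}.
\end{proof}

\begin{prop}\label{universal}
Let $V=V_0$. Every $x\in\NN(V,t_V)$ equals $y\circ f$ for a unique $f\in\Hom_{\GG_L}(V,U)$.
\end{prop}
\begin{proof}
A non-zero $f$ is surjective and $y\neq0$, whence uniqueness. Let $V'\subset V$ be a maximal $\GG_K$-subrepresentation on whose cohomology $x$ has the form $y\circ f'$. Suppose $V'\neq V$. Since $V=V_0$, some $d\in t_V$ has non-zero image $\bar d$ in $t_{V/V'}$. Let $k$ be the order of $\bar d$.

Lift $\bar d$ to a $\GG_L$-invariant element $e$ of $(t^{-k}\BdR^+/\BdR^+)\otimes V$. Then $u=d-e$ lies in $(\BdR/\BdR^+)\otimes V'$, and $gu-u=e-ge$ is killed by $t^k$. For $a\in L$ we have
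\[
 x(\exp(ae))=-x(\exp(au))=-y(f'(\exp(au))).
\]
By Lemmas~\ref{ysmall} and~\ref{small}, $x$ is horizontal on $\hL\,s(e)$. It is horizontal on $S_L(V')$ by Lemma~\ref{ysmall}~ii).

The hull $V''$ of $S_L(V')+\hL\,s(e)$ is the inverse image of the hull of $s(\bar d)$. So it is $\GG_K$-stable and strictly contains $V'$. Either $x$ kills $V''$, or Proposition~\ref{rigid}~ii) identifies $(V''_x,x)$ with $(U,y)$. In both cases $x$ has the form $y\circ f''$ on $V''$. This contradicts the maximality of $V'$.
\end{proof}

\subsection{Finite-dimensional spaces of differential forms}

It remains to decide which forms $y\circ f$ vanish on the image of the exponential. Here $R$ need not be bounded.

\begin{lemm}\label{affine}
If $\Hom_{\GG_L}(V,U)\neq0$ for some representation $V$ of $\GG_K$, then $L$ is an affine tower.
\end{lemm}
\begin{proof}
Let $\mathfrak g$ be the Lie algebra of germs of vector fields at $0$ through which $\operatorname{Lie}G$ acts. It preserves $M_f$, which is non-zero if $f\neq0$. Let $0\neq\omega\in M_f$ vanish at $0$ to the largest possible order $j$. If a non-zero field in $\mathfrak g$ vanished to order $i\geq2$, the Lie derivative of $\omega$ along it would vanish to order exactly $i+j-1>j$. This is impossible, so $\dim\mathfrak g\leq2$.

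By transitivity, $\mathfrak g$ contains a field which is non-zero at $0$. If $\dim\mathfrak g=2$, it also contains a field with a simple zero. The bracket of the two is then non-zero at $0$ and spans $[\mathfrak g,\mathfrak g]$. In both cases the Galois group normalises a line spanned by a field which is non-zero at $0$. Choose the coordinate $z$ in which this field is $d/dz$. Then $\GG_{K_n}$ acts by affine maps for large $n$. It has no fixed point, because $d/dz\in\mathfrak g$.
\end{proof}

\begin{prop}\label{which}
Let $L$ be an affine tower, let $V=V_0$, and let $f\in\Hom_{\GG_L}(V,U)$. Then $y\circ f\in\NN(V,t_V)$ if and only if $f$ lies in the space $\HH_L(V)$ of Theorem~\ref{main}~\textup{i)}.
\end{prop}
\begin{proof}
We work over $K_n$ for large $n$. Decompose $M_f=M^{\mathrm{nil}}\oplus M^{\mathrm{inv}}$, with $d/dz$ nilpotent on the first summand and invertible on the second. Both summands are Galois-stable, and $f=f^{\mathrm{nil}}+f^{\mathrm{inv}}$ accordingly. The eigenvalues of $d/dz$ are permuted by multiplication by $\eta(g)$, so $M^{\mathrm{inv}}=0$ if $\eta$ has infinite order. The space $M^{\mathrm{nil}}$ is either zero or the space $\Omega_j$ of polynomial forms of degree $\leq j$, for some $j\geq0$.

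The dual of $\langle f\rangle$ is the space of functions $\omega/dz$ with $\omega\in M_f$. Such a function is fixed by an open subgroup exactly when it is constant. So the condition on $\langle f\rangle$ in Theorem~\ref{main} means that $M^{\mathrm{nil}}=0$.

By Lemma~\ref{kappa}, on $\H^1(K_n,V)$ the form $y\circ f$ is a non-zero multiple of the connecting map of \eqref{primitive}, twisted by $\Qp(1)$. The inverse of $d/dz$ splits \eqref{primitive} over $M^{\mathrm{inv}}$. Hence $y\circ f^{\mathrm{inv}}\in\NN(V,t_V)$, and we may assume $M_f=\Omega_j$.

Suppose first that $\eta$ is not de Rham of weight $\leq0$. Then $\Qp(\eta)(i)$ is infinitely ramified for all $i\geq0$, so $\H^1(K_n,\BdR^+(\eta))=0$ by Tate's theorem. The affine action therefore has a fixed point $z_0\in\BdR^+$. Integration from $z_0$ splits \eqref{primitive} equivariantly over $\BdR^+$. So every tangent vector of $\Omega_j(1)$ lifts to a tangent vector of $\widetilde M_f(1)$, and its exponential is annihilated by the connecting map. Thus $y\circ f\in\NN(V,t_V)$.

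Suppose now that $\eta$ is de Rham of weight $\leq0$. By~\cite[\S3]{BK}, the group $\H^1_g(K_n,\Qp(\eta))$ is zero unless $\eta$ is trivial, in which case it consists of the unramified classes. As $\hL$ is perfectoid, the class of $\beta$ is not in $\H^1_g$.

The graded pieces $\Qp(\eta^{-i-1})(1)$ of $\Omega_j(1)$ have weights $\geq1$. So its tangent space is $\mathbf D_{\mathrm{dR}}(\Omega_j(1))$, by Tate's theorem. The image of $t_V$ has hull $\Omega_j(1)$, hence is non-zero in the top graded piece. If $j\geq1$, it follows that $\Omega_j/\Omega_{j-2}$ is de Rham, where $\Omega_{-1}=0$. But the class of this extension is $\pm j\beta$, a contradiction. So $j=0$, and $t_V(K_n)$ maps onto $t_U(K_n)$. The orthogonal of $\H^1_e(K_n,U)$ is $\H^1_g(K_n,\Qp(\eta))$ \cite[Proposition~3.8]{BK}, which does not contain $\beta$. Thus $y\circ f\notin\NN(V,t_V)$.
\end{proof}

\section{Universal norms of \texorpdfstring{$p$}{p}-adic representations}\label{s4}

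We return to an arbitrary $L$ with $\hL$ perfectoid and prove the results of the introduction.

\subsection{The Bloch-Kato subgroup}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{dual} we may assume $V=V_0$. We must show that $f\mapsto y_L\circ f$ is an isomorphism from $\HH_L(V)$ onto $\NN(V,t_V)$.

\emph{Step 1: fields containing a one-dimensional tower.} Suppose $L$ contains such a tower $L'$, and let $0\neq x\in\NN(V,t_V)$. By Proposition~\ref{trace}, $R$ is bounded. Hence $\delta$ is unbounded on $L'$, and $\hat L'$ is perfectoid. Let $(U,y)$ be attached to $L'$. Every finite extension $L''\subset L$ of $L'$ is a one-dimensional tower with the same coordinate. By the projection formula, its canonical form is a non-zero multiple of
\[
 y_{L''}=[L'':L']^{-1}\,y\circ\cor_{L''/L'} .
\]
These forms are compatible with restriction.

By Proposition~\ref{universal}, $x=y_{L''}\circ f_{L''}$ on $\H^1(L'',V)$. The spaces $\Hom_{\GG_{L''}}(V,U)$ increase with $L''$, so they stabilise. By uniqueness, $f_{L''}$ is then a fixed $f$ for all large $L''$. The images of the groups $\H^1(L'',T)$ have dense union in $\H^1(L,T)$, so $f\neq0$. By Lemma~\ref{affine}, every large $L''$ is an affine tower. Corestriction is surjective on $\H^1(\cdot,T_U)$, by right exactness. Since $x$ is bounded, $v([L'':L'])$ must therefore be bounded. Hence $L$ has degree prime to $p$ over a large $L''$, and we are in case i).

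\emph{Step 2: case \textup{i)}.} Let $L$ have degree prime to $p$ over an affine tower $L'$. Extensions of degree prime to $p$ are tame, so $\hat L'$ is perfectoid. The forms $y_{L''}$ are uniformly bounded and define a non-zero bounded form $y_L$ on $\H^1(L,U)$. A closed subgroup of index prime to $p$ in a compact $p$-adic Lie group is open. So every $f\in\Hom_{\GG_L}(V,U)$ is equivariant for some $\GG_{L''}$. By Step 1, every element of $\NN(V,t_V)$ has the form $y_L\circ f$. Proposition~\ref{which}, applied to each large $L''$, shows that $y_L\circ f\in\NN(V,t_V)$ exactly when $f\in\HH_L(V)$.

\emph{Step 3: case \textup{ii)}.} If all the spaces $\NN(V,t_V)$ vanish, we take $U_L=0$. Assume that one of them does not. By Step 1, $L$ contains no one-dimensional tower. By Proposition~\ref{trace}, $R$ is bounded and $\GG_L$ has open image in every $p$-adic Lie quotient of every $\GG_{K'}$ with $K'\subset L$ finite. So any $\GG_L$-subrepresentation of a representation of $\GG_K$ becomes $\GG_K$-stable after enlarging $K$.

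Let $0\neq x\in\NN(V,D)$, for any pair $(V,D)$. We claim that the image $\bar D$ of $D$ in the tangent space of $V_x$ is a line. It is non-zero because its hull is $V_x$. By Proposition~\ref{symbol}, $x$ is horizontal on the span of the leading terms of $\bar D$. This span has dimension $\dim_K\bar D$, so the claim follows from Proposition~\ref{rigid}~i). A generator $d$ of $\bar D$ has order at least $2$. Otherwise $x$ would vanish by continuity on $\exp(\hL d)$, which is $\H^1(L,V_x)$ by Proposition~\ref{hull}.

Fix one such triple $(V_x,d,x)$ and call it $(U_L,d_L,y_L)$. Now let $V=V_0$ be arbitrary. If $f\in\HH_L(V)$, then clearly $y_L\circ f\in\NN(V,t_V)$. If moreover $f\neq0$, then $f(t_V)\neq0$. So $f$ is surjective, because $d_L$ has hull $U_L$, and $y_L\circ f\neq0$.

Conversely, let $x\in\NN(V,t_V)$. Apply the claim to the form $x+y_L$ on $V\oplus U_L$, with $D=t_V\oplus Kd_L$, and let $U'=(V\oplus U_L)_{x+y_L}$. The map $U_L\to U'$ is injective, since $y_L$ kills no non-zero subrepresentation. The image of $d_L$ therefore spans $\bar D$, whose hull is $U'$. So this map is an isomorphism. The map $f:V\to U'\simeq U_L$ then lies in $\HH_L(V)$ and satisfies $x=y_L\circ f$.

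\emph{Step 4: sporadic fields are not Galois.} Suppose that, after enlarging $K$, a sporadic $L$ is Galois over $K$. By Step 3, every $p$-adic representation of an open subgroup of $\Gal(L/K)$ has finite image. Let $M$ be a stable lattice in $U_L^*(1)$. By local duality, a non-zero multiple of $y_L$ is a system of classes $y_{K'}\in\H^1(K',M)$ compatible with corestriction.

The argument of Step 3 shows that $\NN(U_L,Kd_L)$ has finite dimension. So $\Gal(L/K')$ fixes both $y_L$ and $M^{\GG_L}$ when $K'$ is large. For $K''\subset L$ finite Galois over $K'$, we then have $\res y_{K'}=[K'':K']\,y_{K''}$. These degrees have unbounded valuation, so $y_{K'}$ restricts to zero in $\H^1(L,M)$. It thus comes from a homomorphism $\Gal(L/K')\to M^{\GG_L}$, which has finite image and so is zero. Hence $y_L=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{deRham}]
We must show that $\HH_L(V)=0$. Suppose it contains $f\neq0$. If $L$ is sporadic, then $U_L$ is a quotient of $V_0$ over a finite extension. So it is de Rham, and its tangent space is spanned by $f(t_V)$, hence by $d_L$. It is a quotient of the first kind.

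Suppose we are in case i). Then $M_f(1)$ is a quotient of $V_0$ over a finite extension. If $M^{\mathrm{nil}}=\Omega_j\neq0$, then $\eta$ is de Rham, and its weight is $\geq1$ because $f\in\HH_L(V)$. The weights of $\Omega_j(1)$ are then $\leq0$, which is impossible for a non-zero quotient of $V_0$. So $M_f=M^{\mathrm{inv}}$, the character $\eta$ has finite order, and $M_f(1)$ is a quotient of the second kind.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Galois}]
If some $\HH_L(V)$ is non-zero, we are in case i). Then $L$ contains the Galois closure of the affine tower over its base $K'$. By Proposition~\ref{trace}, the group of this closure has dimension $1$, so $\eta$ has finite order. The closure is therefore finite over the tower, and it is a $\Zp$-extension of the fixed field of $\Ker\eta$.
\end{proof}

\begin{exem}
Let $L=K(\pi^{1/p^\infty})$ for a uniformiser $\pi$. Here $\eta$ is the cyclotomic character, and the representations $\Omega_j(1)$ have zero tangent space. None of them is a quotient of a $V_0$. So $\H^1_e(L,V/T)=\Img(\lambda_L)$ for every $V$.

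By contrast, let $L$ be an affine tower such that $\eta^{-2}$ is the cyclotomic character, and let $V=\Omega_1(1)$. This is a non-split extension of $\Qp(2)$ by $\Qp(\eta^{-1})(1)$, and it is not de Rham. We have $V=V_0$, and $\H^1(L,V/T)/\H^1_e(L,V/T)\simeq\Qp/\Zp$.
\end{exem}

\subsection{Universal norms in \texorpdfstring{$\Zp$}{Zp}-extensions}

Let $W$ be a de Rham representation of $\GG_K$ with a stable lattice $M$. Let $\Fil^1W$ be its largest subrepresentation with weights $\geq1$, and put $\Fil^1M=M\cap\Fil^1W$. We write $\H^1_\Iw(L/K,M)$ and $\H^1_{\Iw,g}(L/K,M)$ for the limits under corestriction of the groups $\H^1(K',M)$ and $\H^1_g(K',M)$.

\begin{theo}\label{norms}
Let $L/K$ be a ramified $\Zp$-extension, and let $\gamma$ generate its Galois group. Then
\[
 \H^1_{\Iw,g}(L/K,M)/\H^1_\Iw(L/K,\Fil^1M)
\]
is a free $\Zp$-module. Its rank is the number of eigenvalues of $\gamma$ on $(W/\Fil^1W)^{\GG_L}$, counted with multiplicity, which are not roots of unity.
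\end{theo}
\begin{proof}
Put $V=W^*(1)$ and $T=M^*(1)$, so that $V_0^*(1)=W/\Fil^1W$. The space $\HH_L(V)$ is the part of $(W/\Fil^1W)^{\GG_L}$ belonging to the eigenvalues in question. By local duality \cite[Proposition~3.8]{BK}, the module of the statement is the Pontryagin dual of the divisible group $\Img(\lambda_L)/\H^1_e(L,V/T)$. By Theorem~\ref{main} it is free. Its rank is the dimension of the space of $f\in\HH_L(V)$ such that $y_L\circ f$ vanishes on the image of $(V/V_0)^{\GG_L}\to\H^1(L,V_0)$.

We show that every $f$ has this property. The form $y_L$ is $\gamma$-invariant, so the resulting map from $\HH_L(V)$ to the dual of $(V/V_0)^{\GG_L}$ is equivariant. Its target has weights $\geq0$. A simple quotient of a finite-dimensional $\Qp[\gamma]$-module is also a submodule. So, if the map were non-zero, $\HH_L(V)$ would contain a non-zero subrepresentation with weights $\geq0$. By Tate's theorem, none of these weights is $0$. This is impossible, because $\Fil^1(W/\Fil^1W)=0$.
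\end{proof}

For the cyclotomic tower, this makes the torsion term in Berger's theorem~\cite{B1} explicit. The theorem applies equally to anticyclotomic towers, for which B\"uy\"ukboduk conjectured a description of this type (see the discussions in \cite{P1,P2}).

\end{document}
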